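\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{Tree-degenerate graphs and a reversed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Longbrake used a nested form of dependent random choice to bound from
below the number of homomorphisms, and of injective homomorphisms, from a
tree-degenerate graph to an arbitrary graph. In this note, we give a short proof
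of both bounds. We embed the graph randomly and greedily, and control all the
common neighborhoods that arise by a single expectation, which we estimate by
running the embedding backwards. The proof uses no good or bad sets, no hierarchy
of constants and no tensor powers. It gives the optimal constant $1$ for
homomorphisms, and $1-o(1)$ for injective homomorphisms well above the density
threshold.

The injective bound, as originally stated, can fail when the parent sets have
different sizes. We give a counterexample and prove the corrected statement,
which is identical to the original one when these sizes are equal.
\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, write $h_H(G)$ for the number of homomorphisms from $H$
to $G$, and $h^*_H(G)$ for the number of injective ones. The corresponding
densities are $t_H(G)=h_H(G)/|G|^{|H|}$ and $t^*_H(G)=h^*_H(G)/|G|^{|H|}$, where
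$|G|$ is the number of vertices of $G$.

Sidorenko \cite{Sid} conjectured that $t_H(G)\geq t_{K_2}(G)^{e(H)}$ whenever $H$
is bipartite. Conlon, Fox and Sudakov \cite{CFS} proved this when some vertex of
$H$ is adjacent to the whole opposite part, and further families were found by
entropy methods; see for instance \cite{LS,CKLL}. A second conjecture, due to
Erd\H{o}s \cite{Erd}, is that the Tur\'an number of an $r$-degenerate bipartite
graph $H$ satisfies $\ex(n,H)=O(n^{2-1/r})$. F\"uredi \cite{Fur} and Alon,
Krivelevich and Sudakov \cite{AKS} proved this when all degrees in one part are
at most $r$, and Grzesik, Janzer and Nagy \cite{GJN} proved it for
$(r,t)$-blowups of trees. Counterexamples to both general conjectures were
announced in 2026 (see \cite{OAI} and the note in the introduction of
\cite{WY}). Jiang and Longbrake \cite{JL} brought the positive results of
\cite{CFS} and \cite{GJN} together in the following class.

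\begin{definition}[Tree-degenerate graphs \cite{JL}]\label{def:td}
A graph $H$ is \emph{tree-degenerate} if $V(H)$ has a partition into nonempty
\emph{blocks} $B_0,\dots,B_m$, with $m\geq 1$, and there are \emph{parent sets}
$P_1,\dots,P_m$ such that
\begin{itemize}
\item $P_1=B_0$, and for each $i\geq 2$ there is an index $1\leq\gamma(i)<i$ with
$P_i\subseteq B_{\gamma(i)}$ and $|P_i|\geq |P_{\gamma(i)}|$;
\item $H$ is the union of the complete bipartite graphs between $P_i$ and $B_i$,
for $1\leq i\leq m$.
\end{itemize}
Throughout, we fix such a representation and write $h=|H|$, $s=|B_0|$ and
$r=\max_i|P_i|$.
\end{definition}

The \emph{$\ell$-norm density} of an $n$-vertex graph $G$ is
\[
p_\ell(G)=t_{K_{1,\ell}}(G)^{1/\ell}
=\Bigl(\frac1n\sum_{v\in V(G)}\bigl(d(v)/n\bigr)^\ell\Bigr)^{1/\ell}.
\]
As a power mean, it is nondecreasing in $\ell$, and $p_1(G)=t_{K_2}(G)$. The main
theorem of Jiang and Longbrake \cite[Theorem 1.9]{JL} makes two assertions about
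a tree-degenerate graph $H$ and an $n$-vertex graph $G$, with positive constants
depending only on $H$.
\begin{itemize}
\item[(A)] $t_H(G)\geq c_1\,p_s(G)^{e(H)}\geq c_1\,t_{K_2}(G)^{e(H)}$.
\item[(B)] If $h_{K_{1,r}}(G)>c_2n^r$, then
$t^*_H(G)\geq c_3\,p_r(G)^{e(H)}\geq c_3\,t_{K_2}(G)^{e(H)}$.
\end{itemize}
The hypothesis of (B) says that $p_r(G)>c_2^{1/r}n^{-1/r}$. When $s=r$, assertion
(B) is therefore the same as the following one.
\begin{itemize}
\item[(B$'$)] If $p_s(G)>c_2^{1/r}n^{-1/r}$, then
$t^*_H(G)\geq c_3\,p_s(G)^{e(H)}\geq c_3\,t_{K_2}(G)^{e(H)}$.
\end{itemize}
When $s<r$, assertion (B) is false in general (Proposition~\ref{prop:counter}
below), and (B$'$) is the form that the argument of \cite{JL} supports. We prove
(A) and (B$'$) for all tree-degenerate graphs, in a sharper form.

\begin{theorem}[Main theorem]\label{thm:main}
Let $H$ be tree-degenerate, let $G$ be an $n$-vertex graph with at least one
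edge, and let $p=p_s(G)$. Then
\[
t_H(G)\geq p^{e(H)}\qquad\text{and}\qquad
t^*_H(G)\geq\Bigl(1-\frac{h^2e(H)}{p\,n^{1/r}}\Bigr)p^{e(H)}.
\]
\end{theorem}

Since $p\geq t_{K_2}(G)$, this gives (A) with $c_1=1$. It also gives (B$'$), and
hence (B) for $s=r$, with $c_2=(2h^2e(H))^r$ and $c_3=1/2$. In particular, $H$
satisfies Sidorenko's inequality and $\ex(n,H)=O(n^{2-1/r})$. An $(r,t)$-blowup
of a tree is tree-degenerate with $s=r$, once all blocks joined to the root block
are merged. So both corollaries of the main theorem of \cite{JL} are recovered as
stated there.

The hypothesis of (B) also forces many copies of $H$ when $s<r$, although with a
larger exponent.

\begin{corollary}\label{cor:pad}
Every tree-degenerate graph $H$ is contained in a tree-degenerate graph $H^+$,
equal to $H$ if $s=r$, with the following property. There is a constant $c_2$
such that every $n$-vertex graph $G$ with $h_{K_{1,r}}(G)>c_2n^r$ satisfies
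$t^*_H(G)\geq\frac12\,p_r(G)^{e(H^+)}$.
\end{corollary}

The next proposition shows that $p_s$ cannot be replaced by $p_r$ in either the
hypothesis or the conclusion of (B$'$). Each of its parts disproves (B).

\begin{proposition}\label{prop:counter}
There is a tree-degenerate graph $H$ with $s=1$ and $r=3$ such that the following
hold for all $c_2,c_3>0$.
\begin{itemize}
\item[(i)] There are arbitrarily large graphs $G$ with
$h_{K_{1,3}}(G)>c_2|G|^3$ and $t^*_H(G)<c_3\,t_{K_2}(G)^{e(H)}$.
\item[(ii)] For some $\varepsilon>0$, there are arbitrarily large graphs $G$ with
$t_{K_2}(G)\geq\varepsilon$ and $t_H(G)<c_3\,p_3(G)^{e(H)}$.
\end{itemize}
\end{proposition}

The proof in \cite{JL} defines $i$-good sequences recursively, bounds the weight
of the bad sequences level by level with a hierarchy of constants, adapts this
bound to sequences without repetitions, and then conditions on a chain of
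goodness events. Tensor powers are needed afterwards to reach Sidorenko's
inequality. We replace all of this by one estimate, Lemma~\ref{lem:key}, on a
random homomorphism that is never conditioned or stopped.

The random homomorphism is a branching random walk of the kind used in
\cite{LS,CKLL}. The closest precedent is the proof of Grzesik, Janzer and Nagy
\cite{GJN}, who run such a walk on $r$-sets and rely on its stationary
distribution. Stationarity is lost when the parent sets have different sizes, and
Lemma~\ref{lem:key} is our substitute for it. Counting the possible predecessors
of a sequence, as we do in its proof, is the usual double count of dependent
random choice \cite{CFS,JL}. Moments of reciprocal common neighborhood sizes were
used to analyze a random greedy embedding by Lee \cite{Lee}, and Mubayi and
Verstraete \cite{MV} counted copies of trees by combining a random greedy
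embedding with the AM--GM inequality. Recently, Wang and Yang \cite{WY} obtained
Tur\'an bounds for another class of degenerate graphs by estimating collision
probabilities in a random homomorphism. The step that appears to be new is to
write the quantity of interest as a geometric mean of backward-to-forward
likelihood ratios.

Section~\ref{sec:prelim} records two elementary inequalities.
Section~\ref{sec:key} contains the random homomorphism and the key lemma, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Corollary~\ref{cor:pad}
and Proposition~\ref{prop:counter} are proved in Section~\ref{sec:unequal}, and
we close with some remarks in Section~\ref{sec:remarks}.

\section{Preliminary lemma}\label{sec:prelim}

\begin{lemma}\label{lem:amgm}
Let $x_j>0$ and $\lambda_j\geq0$ be finitely many reals. Then
\begin{itemize}
\item[(a)] $\prod_j x_j^{\lambda_j}\leq 1+\sum_j\lambda_j(x_j-1)$, provided that
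$\sum_j\lambda_j\leq1$;
\item[(b)] $\prod_j x_j^{-\lambda_j}\geq 1-\sum_j\lambda_j(x_j-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the weighted AM--GM inequality, with the remaining weight
$1-\sum_j\lambda_j$ placed on the number $1$. For (b), apply $e^{-y}\geq1-y$ to
$y=\sum_j\lambda_j\log x_j$, and then use $\log x_j\leq x_j-1$.
\end{proof}

\section{The reversal lemma}\label{sec:key}

Let $H$, $G$, $n$ and $p$ be as in Theorem~\ref{thm:main}. For a sequence $S$ of
$|S|\geq 1$ vertices of $G$, not necessarily distinct, let $N(S)$ be the set of
their common neighbors. Define the \emph{local density} $\rho(S)$ by
\[
|N(S)|=\rho(S)^{|S|}\,n .
\]
Order $V(H)$ block by block, so that the image of a parent set is a sequence, and
put $\gamma(1)=0$. We generate a random homomorphism $f$ from $H$ to $G$ in two
steps.
\begin{enumerate}
\item Choose an auxiliary vertex $v\in V(G)$ with probability
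$d(v)^s/(n^{s+1}p^s)$, and let $S_0=(v)$.
\item For $i=0,1,\dots,m$ in turn, map the vertices of $B_i$ to independent
uniformly random elements of $N(S_i)$, where $S_i=f(P_i)$ for $i\geq1$.
\end{enumerate}
The probabilities in the first step sum to $1$ by the definition of $p$. The
second step never gets stuck, since $d(v)>0$ and, for $i\geq1$, the set $N(S_i)$
contains the entries of $S_{\gamma(i)}$.

\begin{lemma}[Reversal lemma]\label{lem:key}
For every $0\leq i\leq m$, we have $\E\bigl[p/\rho(S_i)\bigr]\leq1$.
\end{lemma}

\begin{proof}
List the sequences $S_i,S_{\gamma(i)},S_{\gamma(\gamma(i))},\dots,S_0$ in reverse
order as $T_0=S_0,T_1,\dots,T_q=S_i$, and write $k_j=|T_j|$ and
$\rho_j=\rho(T_j)$. Then $T_0$ takes each value with probability
$(\rho_0/p)^s/n$. Given $T_0,\dots,T_{j-1}$, the sequence $T_j$ is uniform on
$N(T_{j-1})^{k_j}$. Define
\[
a_0=s,\quad R_0=(p/\rho_0)^{a_0},\qquad\text{and}\qquad
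a_j=k_{j-1}k_j,\quad R_j=R_{j-1}\,(\rho_{j-1}/\rho_j)^{a_j}
\quad(1\leq j\leq q).
\]
The lengths $k_0=1,\ k_1=s,\ k_2,\dots$ are nondecreasing by
Definition~\ref{def:td}, so $a_0\leq a_1\leq\dots\leq a_q$.

We claim that $\E R_j\leq1$ for every $j$. By the definition of $\rho$,
\[
\frac{1}{|N(T_{\ell-1})|^{k_\ell}}
\Bigl(\frac{\rho_{\ell-1}}{\rho_\ell}\Bigr)^{a_\ell}
=\frac{1}{n^{k_\ell}\rho_\ell^{a_\ell}}
=\frac{n^{k_{\ell-1}-k_\ell}}{|N(T_\ell)|^{k_{\ell-1}}}.
\]
Thus multiplying by $R_j$ turns the probability of the walk $T_0,\dots,T_j$ into
the probability of the reversed walk, started from a uniformly random $T_j$.
Explicitly, summing over all values that $(T_0,\dots,T_j)$ can take,
\[
\E R_j=\sum_{T_0,\dots,T_j}\frac{1}{n^{k_j}}
\prod_{\ell=1}^j\frac{1}{|N(T_\ell)|^{k_{\ell-1}}}\leq1 .
\]
The inequality holds because there are at most $n^{k_j}$ choices for $T_j$ and,
given $T_\ell$, at most $|N(T_\ell)|^{k_{\ell-1}}$ choices for $T_{\ell-1}$.

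Now we telescope:
\[
\frac{p}{\rho_q}=R_0^{1/a_0}\prod_{j=1}^q\Bigl(\frac{R_j}{R_{j-1}}\Bigr)^{1/a_j}
=\prod_{j=0}^qR_j^{\lambda_j},
\]
where $\lambda_j=1/a_j-1/a_{j+1}$ for $j<q$ and $\lambda_q=1/a_q$. These
exponents are nonnegative, and their sum is $1/s\leq1$. By
Lemma~\ref{lem:amgm}(a), $\E[p/\rho_q]\leq1+\sum_j\lambda_j(\E R_j-1)\leq1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $X_i=p/\rho(S_i)$, so that $\E X_i\leq1$ by Lemma~\ref{lem:key}. For a
homomorphism $g$ from $H$ to $G$, let $\pi(g)=\PP(f=g)$. Summing over the
auxiliary vertex $v\in N(S)$ shows that $\PP(S_1=S)=|N(S)|/(n^{s+1}p^s)$ for each
sequence $S$ of length $s$. Hence
\[
\frac1{\pi(f)}=\frac{n^{s+1}p^s}{|N(S_1)|}\prod_{i=1}^m|N(S_i)|^{|B_i|}
=n^hp^{e(H)}\prod_{i=1}^mX_i^{-b_i},
\]
where $b_1=s(|B_1|-1)$ and $b_i=|P_i||B_i|$ for $i\geq2$. These exponents are
nonnegative, and their sum is $b=e(H)-s$.

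Let $\F$ be any set of homomorphisms from $H$ to $G$. Then
$|\F|\geq\E[\mathbf 1_{f\in\F}/\pi(f)]$, so Lemma~\ref{lem:amgm}(b) gives
\begin{equation}\label{eq:count}
\frac{|\F|}{n^hp^{e(H)}}
\geq\E\Bigl[\mathbf 1_{f\in\F}\Bigl(1+b-\sum_{i=1}^m b_iX_i\Bigr)\Bigr]
\geq(1+b)\,\PP(f\in\F)-b
\geq1-e(H)\,\PP(f\notin\F).
\end{equation}
Taking $\F$ to be the set of all homomorphisms proves the first bound.

For the second bound, reveal $f$ one vertex at a time. Consider a vertex of
$B_i$, where $0\leq i\leq m$, and let $k=|S_i|\leq r$. Given all earlier choices,
the probability that its image repeats an earlier image is at most
\[
\min\Bigl\{1,\frac{h}{|N(S_i)|}\Bigr\}
\leq\Bigl(\frac{h}{|N(S_i)|}\Bigr)^{1/k}
=\frac{h^{1/k}X_i}{p\,n^{1/k}}
\leq\frac{hX_i}{p\,n^{1/r}}.
\]
Taking expectations and summing over the $h$ vertices, we see that $f$ fails to
be injective with probability at most $h^2/(pn^{1/r})$. Now apply
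\eqref{eq:count} to the set of injective homomorphisms. \hfill$\Box$

\section{Parent sets of unequal sizes}\label{sec:unequal}

\begin{proof}[Proof of Corollary~\ref{cor:pad}]
If a block contains a parent set and has fewer than $r$ vertices, add new
vertices to bring its size to $r$. Then enlarge each parent set to an $r$-subset
of the block containing it. This defines a tree-degenerate graph $H^+\supseteq H$
whose parent sets all have size $r$, and nothing changes if $s=r$. A uniformly
random map on $V(H^+)$ restricts to a uniformly random map on $V(H)$, so
$t^*_H(G)\geq t^*_{H^+}(G)$. Apply Theorem~\ref{thm:main} to $H^+$, taking
$c_2=(2|H^+|^2e(H^+))^r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $H$ consist of a $K_{3,3}$ with parts $\{x_1,x_2,x_3\}$ and
$\{y_1,y_2,y_3\}$, together with two pendant edges $x_1y_4$ and $x_4y_1$. It is
tree-degenerate with $s=1$ and $r=3$, as shown by
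\begin{gather*}
B_0=\{x_1\},\quad B_1=\{y_1,y_2,y_3,y_4\},\quad B_2=\{x_2,x_3\},\quad
B_3=\{x_4\},\\
P_1=\{x_1\},\quad P_2=\{y_1,y_2,y_3\},\quad P_3=\{y_1\}.
\end{gather*}
The graph $H$ has $11$ edges. It is connected and has four vertices in each part,
so $h_H(K_{a,b})=2a^4b^4$.

(i) Brown \cite{Bro} constructed, for infinitely many $b$, a $K_{3,3}$-free graph
with $b$ vertices and $\Omega(b^{5/3})$ edges. Fix an integer $a>27c_2$, and let
$G$ be the disjoint union of $K_{a,b}$ and this graph, with $b\geq a$ large. Then
$n=|G|\leq3b$, so $h_{K_{1,3}}(G)\geq ab^3>c_2n^3$. Every copy of $H$ in $G$ lies
in $K_{a,b}$, so $t^*_H(G)\leq2a^4n^{-4}$. However,
$t_{K_2}(G)^{11}=\Omega(n^{-11/3})$, and $11/3<4$.

(ii) Let $G=K_{\varepsilon n,(1-\varepsilon)n}$, where $\varepsilon\leq1/2$ is a
small positive rational. Then $t_{K_2}(G)\geq\varepsilon$ and
$t_H(G)\leq2\varepsilon^4$, while
$p_3(G)^3\geq\varepsilon(1-\varepsilon)^3\geq\varepsilon/8$. Thus
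$t_H(G)/p_3(G)^{11}=O(\varepsilon^{1/3})$, which is less than $c_3$ once
$\varepsilon$ is small enough.
\end{proof}

The discrepancy in \cite{JL} arises when the root block is embedded. Inequalities
(3) and (4) there bound $\sum_S|N(S)|^s$ from below, the sum being over good
sequences of length $s$. The lemmas quoted for them give these bounds with
$p=p_s(G)$, whereas the proof of (B) goes on to use them with $p=p_r(G)$.

\section{Concluding remarks}\label{sec:remarks}

By Markov's inequality, Lemma~\ref{lem:key} shows that
$|N(S_i)|\geq(\varepsilon p)^{|S_i|}n$ with probability at least
$1-\varepsilon$, whatever the depth of the block $B_i$. This is the information
that nested goodness supplies in \cite{JL}, with constants that there deteriorate
from level to level. The condition $|P_i|\geq|P_{\gamma(i)}|$ enters our proof
only to make the exponents $\lambda_j$ nonnegative.

We have not determined which individual graphs with $s<r$ satisfy (B). The host
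graphs in Proposition~\ref{prop:counter}(ii) show that such a graph must have
$e(H)\geq r\tau$, where $\tau$ is the size of its smaller part. It would be
interesting to know whether this condition is also sufficient.

\end{document}
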